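\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\glie}{\mathfrak{g}}
\newcommand{\hlie}{\mathfrak{h}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\e}{\varepsilon}
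\newcommand{\Ksep}{K_{\mathrm{sep}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Optimal $\SL(2)$-homomorphisms for all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a field $K$ of characteristic $p>0$. McNinch proved existence, conjugacy and complete reducibility theorems for optimal homomorphisms $\SL_2\to G$ when $G$ is strongly standard, which forces $p$ to be good. We drop this hypothesis and determine exactly what remains true.

A homomorphism is optimal if and only if its weights on $\Lie(G)$ are at most $2p-1$. Two optimal $K$-homomorphisms for a nilpotent element $X$ are always conjugate by a unique $K$-point of the unipotent radical of the instability parabolic $P(X)$. If $X$ is $K$-rational and $X^{[p]}=0$, such a homomorphism exists if and only if $P(X)$ is defined over $K$ and $X$ avoids one orbit in type $G_2$ for $p=3$. The first condition is automatic when $K$ is perfect or $p$ is not a torsion prime and, for split $G$, in no other case. The image is completely reducible unless $p=2$ and $X$ is distinguished in a Levi subgroup with a factor of type $B_2$. The existence and conjugacy theorems hold for elements of order $p$ as well.
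\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over a field $K$ of characteristic $p>0$, and let $\glie=\Lie(G)$. We make no assumption on $p$, on $K$, or on the isogeny type of $G$.

The theory of Kempf and Rousseau attaches to a nilpotent element $X\in\glie$ a class of \emph{optimal} cocharacters, all of which define the same parabolic subgroup $P(X)$. Following McNinch \cite{M05}, we call a homomorphism $\phi:\SL_2\to G$ \emph{optimal for $X$} if
\[
X=d\phi\begin{pmatrix}0&1\\0&0\end{pmatrix}
\]
and the restriction of $\phi$ to the diagonal torus is an optimal cocharacter for $X$. This forces $X^{[p]}=0$.

Suppose that $G$ is \emph{strongly standard} in the sense of \cite{M05}; this excludes all bad primes, and also groups such as $\PGL_p$. McNinch showed that a $K$-rational $X$ with $X^{[p]}=0$ then has an optimal homomorphism over $K$, that any two are conjugate under the unipotent radical of the centralizer of $X$, and that the image is $G$-completely reducible \cite[Theorems 44, 47, 52]{M05}. Seitz \cite{Sei} had obtained parallel results, over an algebraically closed field of good characteristic, for the \emph{good} homomorphisms: those whose weights on $\glie$ are at most $2p-2$. The two notions agree when $p$ is good; see \cite[Proposition 53]{M05} and the recent work of Bate, B\"ohm, Martin and R\"ohrle \cite{BBMR}. In bad characteristic, the closest result that we know is due to Proud, Saxl and Testerman \cite{PST}. They show by case analysis that an element of order $p$ lies in \emph{some} subgroup of type $A_1$, except for one class in $G_2$ when $p=3$.

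We prove here that the conjugacy theorem needs no hypothesis at all. For every $G$ and $K$, two optimal $K$-homomorphisms for $X$ are conjugate by a unique $K$-point of the unipotent radical of $P(X)$, and this point centralizes $X$ (Theorem \ref{thm:conj}). Moreover, a homomorphism is optimal if and only if its weights on $\glie$ are at most $2p-1$ (Theorem \ref{thm:good}). Seitz's bound really must be raised by one: the weight $2p-1$ occurs, for instance, in $E_8$ when $p=5$.

The other two theorems of \cite{M05} do have exceptions, and we find all of them. A $K$-rational $X$ with $X^{[p]}=0$ has an optimal homomorphism over $K$ if and only if $P(X)$ is defined over $K$ and $X$ avoids one orbit in type $G_2$, $p=3$ (Theorem \ref{thm:exist}). The parabolic $P(X)$ is defined over $K$ whenever $K$ is perfect or $p$ is not a torsion prime for $G$, and for split $G$ this is best possible (Theorem \ref{thm:torsion}). The image of an optimal homomorphism fails to be $G$-completely reducible precisely when $p=2$ and $X$ is distinguished in a Levi subgroup with a factor of type $B_2$ (Theorem \ref{thm:gcr}).

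Existence and conjugacy are proved at the same time for elements of order $p$ in $G$. This gives a new proof of the existence of $A_1$-overgroups, and it singles out a canonical conjugacy class of them. It also extends to bad characteristic the saturation and exponential maps of \cite{Sei,Sob} (Corollary \ref{cor:exp}).

The arguments of \cite{M05} rest on the Bala--Carter theorem, on lifting to characteristic $0$ \cite{M03}, and on tilting modules. We proceed differently. If $X$ has degree $1$ for a grading of $\glie$ with degree derivation $D$, the equation $X^{[p]}=0$ says that $D-X$ is conjugate to $D$. Since $D$ only sees the grading modulo $p$, the Bruhat decomposition then produces new cocharacters which destabilize $X$. Comparing their lengths with that of an optimal one gives both the bound on the weights and the Weyl element of $\SL_2$. (Degenerating semisimple elements to nilpotent ones is of course familiar from the theory of sheets.) The proofs of Theorems \ref{thm:good} and \ref{thm:conj} involve no case analysis. To locate the exceptions we use a short computation in $G_2$, an inspection of Dynkin diagrams, and one fact about involutions from \cite{PST}.

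\section{Reductive groups}\label{sec:red}

Let $k$ be an algebraic closure of $K$, and $\Ksep\subset k$ the separable closure. Groups are smooth and are identified with their $k$-points; in particular, centralizers are taken reduced. We fix a closed embedding $G\subset\GL(V)$ over $K$ and put $E=\End(V)$. Thus $\glie\subset E$ and $X^{[p]}=X^p$. Given a maximal torus $T$, we write $R$ for the roots, $x_\alpha:\G_a\to U_\alpha$ for the root homomorphisms of a Chevalley system, $e_\alpha=dx_\alpha(1)$, and $h_\alpha=[e_\alpha,e_{-\alpha}]=d\alpha^\vee(1)$.

A \emph{rational cocharacter} is an element $\Psi$ of $X_*(T)_\Q$ for some maximal torus $T$; its conjugate by $g\in G$ is written $g\cdot\Psi$. It grades each $G$-module $M$ by weight spaces $M(\Psi;n)$, $n\in\Q$, and $M(\Psi;\ge n)$ has the evident meaning. It defines a parabolic subgroup $P(\Psi)$, with Levi factor $Z(\Psi)=C_G(\Psi)$ and unipotent radical $U(\Psi)$.

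For $n>0$, let $U(\Psi;n)$ be generated by the $U_\alpha$ with $\pair\alpha\Psi\ge n$. Writing elements of $U(\Psi)$ as products of root elements, one sees that
\[
U(\Psi;n)=\{v\in G\mid v-1\in E(\Psi;\ge n)\},
\]
and that the weight $n$ component of $v-1$ defines a separable surjective homomorphism $\gr_n:U(\Psi;n)\to\glie(\Psi;n)$. If $\Psi$ is defined over $K$, then $\gr_n$ is surjective on $K$-points, since its kernel is a successive extension of the vector groups $\glie(\Psi;m)$, $m>n$.

For $A\in E(\Psi;\ge2)$, we call the component $A_2\in E(\Psi;2)$ the \emph{leading term} of $A$. For $v\in U(\Psi;n)$ we have
\begin{equation}\label{eq:conj}
vAv^{-1}-A\in[\gr_n v,A_2]+E(\Psi;>n+2).
\end{equation}
In particular, conjugation by $U(\Psi)$ does not change leading terms.

We say that $p$ is \emph{special} for a quasisimple group if $p=2$ and the type is $B_n$, $C_n$ ($n\ge2$) or $F_4$, or if $p=3$ and the type is $G_2$.

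\begin{lem}\label{lem:form}
Let $G$ be quasisimple and simply connected, with $p$ not special. Then $\glie$ has an invariant bilinear form which pairs each root space $\glie_\alpha$ perfectly with $\glie_{-\alpha}$.
\end{lem}

\begin{proof}
Reduce modulo $p$ the normalized Killing form of the Chevalley lattice \cite[\S5]{GN}. Up to sign, its value on $(e_\alpha,e_{-\alpha})$ is $1$ for long $\alpha$, and is the ratio of the squared root lengths for short $\alpha$.
\end{proof}

Finally, $p$ is a \emph{torsion prime} for $G$ \cite{St} if $X_*(T)/\Z R^\vee$ has $p$-torsion, or if $R$ has a component of one of the following types: $B_n$ ($n\ge3$), $D_n$ ($n\ge4$) or $G_2$, with $p=2$; $F_4$, $E_6$ or $E_7$, with $p\le3$; $E_8$, with $p\le5$.

\section{Optimal cocharacters}

Choose a positive definite rational form on the cocharacters of a maximal $K$-torus, invariant under the Weyl group and the Galois group. It gives a $G$-invariant length $\|\Psi\|$ on rational cocharacters, and a product $(\gamma,\Psi)$ for commuting ones. If $A\in E$ is unstable under conjugation by $G$, let $\Lambda(A)$ be the set of rational cocharacters of least length among those $\Psi$ with $A\in E(\Psi;\ge2)$. Thus $\Lambda(0)=\{0\}$.

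\begin{prop}[Kempf \cite{Ke}, Rousseau \cite{Ro}]\label{prop:kempf}
The set $\Lambda(A)$ is non-empty, and all its members define the same parabolic subgroup $P(A)$. The unipotent radical of $P(A)$ acts simply transitively on $\Lambda(A)$, and each maximal torus of $P(A)$ contains exactly one member of $\Lambda(A)$. The stabilizer in $G$ of $kA$ lies in $P(A)$.
\end{prop}

The next lemma is a form of the Kirwan--Ness criterion; see \cite{Ts,CP}. We include the short proof.

\begin{lem}\label{lem:KN}
Let $A\in E(\Psi;\ge2)$ have leading term $A_2$. The following are equivalent:
\begin{enumerate}
\item $\Psi\in\Lambda(A)$;
\item $\Psi\in\Lambda(A_2)$;
\item if $\gamma$ commutes with $\Psi$ and $A_2\in E(\gamma;\ge m)$, then $2(\gamma,\Psi)\ge m\|\Psi\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Since (3) depends only on $A_2$, it suffices to compare (1) and (3). Replacing $\gamma$ by $\gamma-\frac m2\Psi$, we may take $m=0$ in (3). If $(\gamma,\Psi)<0$, then for small rational $c>0$ the cocharacter $\Psi+c\gamma$ is shorter than $\Psi$, and $A\in E(\Psi+c\gamma;\ge2)$. Thus (1) implies (3).

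Assume (3), and let $A\in E(\Phi;\ge2)$. The group $P(\Phi)\cap P(\Psi)$ contains a maximal torus. After conjugating $\Phi$ by $U(\Phi)$, and then the pair $(A,\Phi)$ by $U(\Psi)$, we may therefore suppose that $\Phi$ commutes with $\Psi$; this leaves $A_2$ unchanged. Now $A_2\in E(\Phi;\ge2)$, so $(\Phi,\Psi)\ge\|\Psi\|^2$ and $\|\Phi\|\ge\|\Psi\|$.
\end{proof}

Applying (3) to $\pm\gamma$, we see that under these conditions
\begin{equation}\label{eq:KN}
2(\gamma,\Psi)=m\|\Psi\|^2\quad\text{if $\gamma$ commutes with $\Psi$ and $A_2\in E(\gamma;m)$}.
\end{equation}

\begin{lem}\label{lem:levi}
Let $M=C_G(S)$ for a torus $S$, and let $X\in\Lie(M)$ be nilpotent. A rational cocharacter of $M$ which is optimal for $X$ in $M$ is optimal for $X$ in $G$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:kempf}, $S\subset P(X)$, so some member of $\Lambda(X)$ commutes with $S$. Hence the least lengths for $M$ and for $G$ are equal.
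\end{proof}

We treat nilpotent and unipotent elements together. Put $A(z)=z$ if $z\in\glie$ is nilpotent, and $A(z)=z-1$ if $z\in G$ is unipotent. In either case $A(z)$ is unstable, and we write $\Lambda(z)$ and $P(z)$ for $\Lambda(A(z))$ and $P(A(z))$. Let
\[
\NN_1=\{X\in\glie\mid X^{[p]}=0\},\qquad \UU_1=\{u\in G\mid u^p=1\};
\]
these sets are defined by the equation $A(z)^p=0$.

\begin{defin}
An \emph{optimal pair} $(\Psi,X)$ consists of $X\in\NN_1$ and $\Psi\in\Lambda(X)$ such that $X\in\glie(\Psi;2)$.
\end{defin}

\begin{lem}\label{lem:leading}
Let $z\in\NN_1\cup\UU_1$, let $\Psi\in\Lambda(z)$, and let $X$ be the leading term of $A(z)$. Then $(\Psi,X)$ is an optimal pair.
\end{lem}

\begin{proof}
We have $X\in\glie(\Psi;2)$ by \S\ref{sec:red}, and $X^p$ is the weight $2p$ component of $A(z)^p=0$. Now apply Lemma \ref{lem:KN}.
\end{proof}

\section{Additive one-parameter subgroups}\label{sec:additive}

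Call a rational cocharacter \emph{small} if all its weights on $\glie$ are less than $2p$. They are then also greater than $-2p$.

If $\theta:\G_a\to G$ is a homomorphism with tangent vector $X=d\theta(1)$, then $\theta'(t)=X\theta(t)=\theta(t)X$ in $E$. Consequently
\begin{equation}\label{eq:tp}
\Ad(\theta(t))Z\ \text{is a polynomial in $t^p$ whenever $[X,Z]=0$}.
\end{equation}
A rational cocharacter $\Psi$ grades $k[U(\Psi)]$, the root coordinate for $\alpha$ having degree $\pair\alpha\Psi$. Say that a homomorphism $\theta:\G_a\to U(\Psi)$ is \emph{bounded} if $\deg(f\circ\theta)\le n/2$ for each $f$ of degree $n$. The group law respects the grading, so the $U(\Psi)$-conjugates of a bounded homomorphism are bounded.

\begin{lem}\label{lem:trunc}
Let $\Psi$ be small, and let $\theta:\G_a\to U(\Psi)$ be a bounded homomorphism with tangent vector $X$.
\begin{enumerate}
\item Among bounded homomorphisms, $\theta$ is determined by $X$, and also by $\theta(1)$.
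\item If $\gamma$ commutes with $\Psi$ and $X\in\glie(\gamma;\ge0)$, then $\theta(\G_a)\subset P(\gamma)$.
\item If $\Psi$ and $X$ are defined over $\Ksep$, so is $\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a maximal torus $T$ containing $\Psi$; take it to contain $\gamma$ for (2), and to be defined over $\Ksep$ for (3). Write $\theta(t)=\prod x_\alpha(\theta_\alpha(t))$. Each $\theta_\alpha$ has degree $<p$. Since $\theta(1)$ determines $\theta$ on $\F_p$, it determines the $\theta_\alpha$.

The equation $\theta'=X\theta$ gives $\theta(t)\equiv\sum_{j<p}t^jX^j/j!\pmod{t^p}$. Extend the root coordinate for $\alpha$ to a polynomial $f_\alpha$ on $E$ with the same $T$-weight, defined over $\Ksep$ in case (3). Then $\theta_\alpha$ is the truncation modulo $t^p$ of $f_\alpha(\sum_{j<p}t^jX^j/j!)$. This proves (1) and (3). It also proves (2), because $f_\alpha$ vanishes on $E(\gamma;\ge0)$ when $\pair\alpha\gamma<0$.
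\end{proof}

We now fix some notation, which will be in force through the proof of Theorem \ref{thm:construct}. Given $\Psi\in X_*(T)_\Q$, put $\lambda=\Psi/2$. The roots $\beta$ with $\pair\beta\lambda\in\Z$ form a closed subsystem $R_H$. Let $H\supset T$ be the connected reductive subgroup with these roots, and $\hlie$ its Lie algebra. Put
\[
L=Z(\lambda)\subset H,\qquad U^+=U_H(\lambda),\qquad U^-=U_H(-\lambda).
\]
Since $\lambda$ is a cocharacter of the adjoint group of $H$, it defines an action of $\G_m$ on $H$. Form the semidirect product $\tilde H=H\rtimes\G_m$, write $\delta:\G_m\to\tilde H$ for the inclusion, and let $D=d\delta(1)$. Then $D^{[p]}=D$, the group $L$ centralizes $\delta$, and
\begin{equation}\label{eq:D}
\Ad(x_\beta(c))D=D-c\pair\beta\lambda e_\beta\qquad(\beta\in R_H).
\end{equation}

\begin{lem}\label{lem:toral}
If $X\in\glie(\Psi;2)$ and $X^{[p]}=0$, there is $u\in U^+$ with $\Ad(u)D=D-X$.
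\end{lem}

\begin{proof}
We have $X\in\Lie(U^+)$ and $[D,X]=X$. Jacobson's formula gives
\[
(D-X)^{[p]}=D-X-X^{[p]}=D-X.
\]
So $D-X$ is a semisimple element of the Lie algebra of $U^+\rtimes\delta(\G_m)$, and is therefore tangent to a maximal torus of that group \cite[11.8]{Bo}. Hence $D-X=\Ad(u)(cD)$ with $u\in U^+$ and $c\in k$. Reducing modulo $\Lie(U^+)$ gives $c=1$.
\end{proof}

\begin{prop}\label{prop:exp}
Let $\Psi$ be small and $X\in\glie(\Psi;2)$. Then $X^{[p]}=0$ and, with $u$ as in Lemma \ref{lem:toral}, the map $\e(t)=\delta(t)u\delta(t)^{-1}$ extends to a bounded homomorphism $\e:\G_a\to U^+$ with tangent vector $X$. For $Z\in\glie(\Psi;m)$, the coefficient of $t^j$ in $\Ad(\e(t))Z$ lies in $\glie(\Psi;m+2j)$.
\end{prop}

\begin{proof}
First, $X^{[p]}\in\glie(\Psi;2p)=0$. We have $\e(t)=\prod x_\beta(c_\beta t^{\pair\beta\lambda})$ for some constants $c_\beta$. This gives the extension to $t=0$, the degree bounds, and the last assertion. Also $\Ad(\e(t))D=D-tX$.

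In a faithful representation of $\tilde H$, write $\e(t)=\sum_j t^ju_j$, where $u_j$ has $\delta$-weight $j$. The equation $uD=(D-X)u$ reads $ju_j=Xu_{j-1}$; that is, $\e'(t)=X\e(t)$. So $\e$ has tangent vector $X$, and $\Ad(\e(t)^{-1})X$ has derivative zero. The coefficient of $t^j$ in this last polynomial lies in $\glie(\Psi;2+2j)$, so its degree is less than $p$. It is therefore constant, and $\e(t)$ centralizes $X$. It follows that
\[
\Ad(\e(s)\e(t))D=D-(s+t)X=\Ad(\e(s+t))D.
\]
The roots of $U^+$ satisfy $0<\pair\beta\lambda<p$. Using \eqref{eq:D} on the root factors of least weight, we see that no element $\ne1$ of $U^+$ fixes $D$. Hence $\e(s)\e(t)=\e(s+t)$.
\end{proof}

\section{The order formula}

The following lemma is the main step of the paper.

\begin{lem}\label{lem:key}
Let $(\Psi,X)$ be an optimal pair, and let $g\in H$ satisfy $\Ad(g)D=D-X$. Suppose that $\mu\in X_*(T)_\Q$ has the following properties for each $\beta\in R_H$:
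\[
\pair\beta\mu\in\Z,\qquad\text{and}\qquad\pair\beta\mu=0\ \Longrightarrow\ \pair\beta\lambda\in p\Z.
\]
Then $\|\mu\|\ge\|\lambda\|$. If equality holds, then $g\in U^-yP_H(\mu)$ for some $y\in H$ with $y\cdot\mu=\lambda$.
\end{lem}

\begin{proof}
By \eqref{eq:D} and the hypothesis on $\mu$, the affine space $D+\hlie(\mu;\ge1)$ is stable under $P_H(\mu)$. Use the Bruhat decomposition of $H$ with respect to $U^-L$ and $P_H(\mu)$ to write $g=vyq$, where $v\in U^-$, $q\in P_H(\mu)$, and $y=l\dot w$ with $l\in L$ and $\dot w\in N_H(T)$. Then
\[
\Ad(v^{-1})(D-X)=\Ad(yq)D\in\Ad(y)D+\hlie(y\cdot\mu;\ge1).
\]
We compare components of $\delta$-weight $1$. On the left, this component is $-X$, because $v\in U^-$. On the right, $\Ad(y)D$ has $\delta$-weight $0$, since $\dot w$ normalizes the torus $T\delta(\G_m)$ and $l$ centralizes $\delta$. Both $y\cdot\mu$ and $\lambda$ lie in the torus $lTl^{-1}$, so $\hlie(y\cdot\mu;\ge1)$ is $\delta$-stable. We conclude that
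\[
X\in\hlie(y\cdot\mu;\ge1)\subset\glie(2y\cdot\mu;\ge2).
\]
As $2\lambda\in\Lambda(X)$, this gives $\|\mu\|\ge\|\lambda\|$. In case of equality, $2y\cdot\mu$ and $2\lambda$ are members of $\Lambda(X)$ in the same maximal torus, so they coincide.
\end{proof}

\begin{theorem}\label{thm:order}
Let $z$ be a nilpotent element of $\glie$ or a unipotent element of $G$, and let $\Psi\in\Lambda(z)$. Then $z\in\NN_1\cup\UU_1$ if and only if $\Psi$ is small.
\end{theorem}

\begin{proof}
If $\Psi$ is small, then $z^{[p]}\in\glie(\Psi;\ge2p)=0$, respectively $z^p\in U(\Psi;2p)=1$. For the converse, Lemma \ref{lem:leading} allows us to start from an optimal pair $(\Psi,X)$. Take $u$ as in Lemma \ref{lem:toral}, and let $\alpha$ be any root of $G$. We must show that $\pair\alpha\lambda<p$.

Lemma \ref{lem:key} applies to $\mu=\lambda-p\alpha^\vee$. Since $2(\lambda,\alpha^\vee)=\pair\alpha\lambda\|\alpha^\vee\|^2$, it yields
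\[
0\le\|\mu\|^2-\|\lambda\|^2=p\,\|\alpha^\vee\|^2\,(p-\pair\alpha\lambda).
\]
Suppose that $\pair\alpha\lambda=p$. Then $\alpha\in R_H$, and $G_\alpha=\langle U_\alpha,U_{-\alpha}\rangle$ fixes $D$ by \eqref{eq:D}. So Lemma \ref{lem:key} applies to $\mu=\lambda$ and to every $g\in uG_\alpha$. In this case $y\in L$, whence $uG_\alpha\subset U^-P_H(\lambda)$. The image of $uG_\alpha$ in $H/P_H(\lambda)$ is a complete curve, while the image of $U^-$ is affine. This is a contradiction.
\end{proof}

\begin{rem}
In good characteristic, Theorem \ref{thm:order} is closely related to Testerman's order formula \cite{Te} and to \cite[Proposition 30]{M05}. In bad characteristic, the variety $\NN_1$ was computed case by case in \cite{UGA}, and the sets of elements with conjugate optimal cocharacters were described by Clarke and Premet \cite{CP}. We use neither result.
\end{rem}

\section{Optimal $\SL_2$-homomorphisms}

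In $\SL_2$ and its Lie algebra, put
\[
x_1(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad
y_1(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad
d(t)=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\quad
w=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
and let $B$ be the upper triangular subgroup. For a homomorphism $\phi:\SL_2\to G$, write $\Psi_\phi=\phi\circ d$ and $\theta_\phi=\phi\circ x_1$, and let $X_\phi$ be the tangent vector of $\theta_\phi$. Since $\Psi_\phi(s)\theta_\phi(t)\Psi_\phi(s)^{-1}=\theta_\phi(s^2t)$, the homomorphism $\theta_\phi$ takes values in $U(\Psi_\phi)$ and is bounded. We write $L(m)$ for the simple $\SL_2$-module of highest weight $m$.

\begin{defin}
The homomorphism $\phi$ is \emph{optimal} if $\Psi_\phi\in\Lambda(X_\phi)$. We then say that $\phi$ is optimal for $X_\phi\in\NN_1$, and also for $\theta_\phi(1)\in\UU_1$.
\end{defin}

If $\phi$ is optimal for $z$, then $X_\phi$ is the leading term of $A(z)$, so $\Psi_\phi\in\Lambda(z)$ by Lemma \ref{lem:KN}. For strongly standard $G$, the cocharacters $\Psi\in\Lambda(X)$ with $X\in\glie(\Psi;2)$ are exactly those associated with $X$ \cite{Pr,M04}. Our definition thus agrees with that of \cite{M05}.

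\begin{theorem}\label{thm:construct}
Let $(\Psi,X)$ be an optimal pair. Then $\Psi$ is a cocharacter, and there is a unique homomorphism $\phi:\SL_2\to G$ with $\Psi_\phi=\Psi$ and $X_\phi=X$. If $\Psi$ and $X$ are defined over $K$, so is $\phi$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:order}, $\Psi$ is small. Let $\e$ and $u=\e(1)$ be as in Proposition \ref{prop:exp}. Lemma \ref{lem:key}, applied to $g=u$ and $\mu=-\lambda$, shows that
\begin{equation}\label{eq:cell}
u=c_1n^{-1}c\qquad\text{with $c_1,c\in U^-$, \ $n\in H$, \ $n\cdot\lambda=-\lambda$}.
\end{equation}
In particular, $-\lambda=\sigma\lambda$ for some $\sigma$ in the Weyl group of $H$. Since $\lambda$ is integral on $R_H$, the element $\Psi=\lambda-\sigma\lambda$ lies in $\Z R_H^\vee$. So $\Psi$ is a cocharacter, and $\Psi(r)$ acts on $H$ as $\delta(r^2)$ does. We obtain a homomorphism $\rho:B\to G$ with $\rho\circ d=\Psi$ and $\rho\circ x_1=\e$.

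Rewrite \eqref{eq:cell} as $c=vnu$, where $v=nc_1^{-1}n^{-1}\in U^+$. The maps
\[
v(t)=\delta(t)v\delta(t)^{-1},\qquad c(s)=\delta(s)^{-1}c\,\delta(s)
\]
extend to the affine line, and $c(0)=1$. If $s=r^2$, then $\delta(s)^{-1}n\delta(s)=\Psi(r)^{-1}n\Psi(r)=n\Psi(s)$. Hence, for $s\ne0$,
\[
c(s)=v(1/s)\,n\,\Psi(s)\,\e(1/s),\qquad\text{while}\qquad y_1(s)=x_1(1/s)\,w\,d(s)\,x_1(1/s).
\]
The two rules
\[
\phi(y_1(s)b)=c(s)\rho(b),\qquad\phi(x_1(t)wb)=v(t)\,n\,\rho(b)\qquad(b\in B)
\]
are defined on open sets which cover $\SL_2$, and they agree on the overlap. So they define a morphism $\phi:\SL_2\to G$ with $\phi(1)=1$ and $\phi(gb)=\phi(g)\rho(b)$. For fixed $g$, the morphism $h\mapsto\phi(gh)\phi(h)^{-1}$ factors through $\SL_2/B=\mathbf P^1$. Since $G$ is affine, it is constant, with value $\phi(g)$. Thus $\phi$ is a homomorphism extending $\rho$.

If $\phi'$ is a second solution, then $\theta_{\phi'}=\e$ by Lemma \ref{lem:trunc}(1), so $\phi'$ agrees with $\phi$ on $B$. As in \cite[Proposition 42]{M05}, the map $g\mapsto\phi(g)\phi'(g)^{-1}$ factors through $\mathbf P^1$, and so $\phi=\phi'$.

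Finally, let $\Psi$ and $X$ be defined over $K$, and choose $T$ over $K$. Then $H$ is defined over $\Ksep$, and so is $\e$ by Lemma \ref{lem:trunc}(3). The elements of $H$ inverting $\lambda$ form a coset $n_0L$ with $n_0\in N_H(T)(\Ksep)$. The product map $U^-\times n_0L\times U^-\to H$ is an open immersion over $\Ksep$, since it is a translate of the one for the big cell. So the factors in \eqref{eq:cell} are $\Ksep$-rational, and $\phi$ is defined over $\Ksep$. By uniqueness it is Galois invariant, hence defined over $K$.
\end{proof}

\subsection{Comparison with good homomorphisms}

\begin{theorem}\label{thm:good}
A homomorphism $\phi:\SL_2\to G$ is optimal if and only if all weights of $\Psi_\phi$ on $\glie$ are at most $2p-1$.
\end{theorem}

\begin{proof}
Necessity follows from Theorem \ref{thm:order}. Suppose that $\Psi=\Psi_\phi$ is small. Let $\gamma$ lie in a maximal torus $T$ containing $\Psi$, with $X_\phi\in\glie(\gamma;\ge0)$. By Lemma \ref{lem:KN}, it is enough to show that $(\gamma,\Psi)\ge0$.

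Lemma \ref{lem:trunc}(2) gives $\phi(B)\subset P(\gamma)$. A suitable positive multiple $\chi$ of the linear form $(\gamma,-)$ is a character of $T$, and is the weight of a $P(\gamma)$-stable line in a simple $G$-module. This line is a $B$-stable line in an $\SL_2$-module, so its weight $\pair\chi\Psi$ is non-negative.
\end{proof}

In particular, optimality does not depend on the length function. Over $k$, any $\phi$ lifts to the simply connected cover $\prod G_i$ of the derived group of $G$, where the $G_i$ are quasisimple. We call the resulting maps $\phi_i:\SL_2\to G_i$ the \emph{components} of $\phi$. The cover induces isomorphisms on root spaces, so $\phi$ is optimal if and only if all its components are.

\subsection{Conjugacy of optimal homomorphisms}

\begin{theorem}\label{thm:conj}
Let $z\in\NN_1\cup\UU_1$, and let $U$ be the unipotent radical of $P(z)$. If $\phi_1,\phi_2$ are optimal for $z$, there is a unique $c\in U$ with $\phi_2=c\phi_1c^{-1}$. This element centralizes $z$, and $\theta_{\phi_1}=\theta_{\phi_2}$. If $\phi_1$ and $\phi_2$ are defined over $K$, then $c\in U(K)$.
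\end{theorem}

\begin{proof}
The cocharacters $\Psi_i=\Psi_{\phi_i}$ lie in $\Lambda(z)$, so there is a unique $c\in U$ with $c\cdot\Psi_1=\Psi_2$. Put $\phi=c\phi_1c^{-1}$; it is optimal for the conjugate $z'$ of $z$ by $c$, and $\Psi_\phi=\Psi_2$. Now $X_\phi$ and $X_{\phi_2}$ are the leading terms of $A(z')$ and $A(z)$ with respect to $\Psi_2$. They are equal by \eqref{eq:conj}. Theorem \ref{thm:construct} gives $\phi=\phi_2$, and then $z'=z$.

Both $\theta_{\phi_1}$ and its conjugate $\theta_{\phi_2}$ are bounded with respect to $\Psi_1$. They have the same tangent vector or the same value at $1$, so they are equal by Lemma \ref{lem:trunc}(1).

If the $\phi_i$ are defined over $K$, the $Z(\Psi_i)$ are Levi $K$-subgroups of the parabolic $K$-subgroup $P(z)$. The unique element of $U$ carrying the first to the second is $K$-rational \cite[20.5]{Bo}, and this element is $c$.
\end{proof}

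\begin{cor}\label{cor:cent}
If $\phi$ is optimal for $z$, then $C_G(z)=C_U(z)\rtimes C_G(\phi(\SL_2))$. In particular, a maximal torus of $C_G(\phi(\SL_2))$ is a maximal torus of $C_G(z)$.
\end{cor}

\begin{proof}
For $g\in C_G(z)$, apply the theorem to $\phi$ and $g\phi g^{-1}$. Note also that $C_G(\phi(\SL_2))$ lies in the Levi factor $Z(\Psi_\phi)$ of $P(z)$.
\end{proof}

\section{The adjoint action of an optimal pair}

In good characteristic one usually knows that $\ad X$ is injective on the negative weight spaces. This fails in general, but the failure is limited.

\begin{lem}\label{lem:neg}
Let $(\Psi,X)$ be an optimal pair, with homomorphism $\phi$. Let $0\ne Y\in\glie(\Psi;-n)$ commute with $X$, where $n>0$.
\begin{enumerate}
\item We have $n\le2$.
\item If $n=1$, the $\SL_2$-submodule of $\glie$ generated by $Y$ has the weight $2p-1$.
\item If $n=2$, and if $\sigma$ is a rational cocharacter commuting with $\Psi$ such that $X\in\glie(\sigma;0)$ and $Y\in\glie(\sigma;j)$, then $j=0$.
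\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $n\ge3$. The rational cocharacter $-\frac2n\Psi$ is small, and $Y$ has weight $2$ for it. Proposition \ref{prop:exp} gives a homomorphism $\e:\G_a\to U(-\Psi)$ with tangent vector $Y$. By \eqref{eq:tp}, $\Ad(\e(t))X$ is a polynomial in $t^p$. Its coefficient of $t^i$ has $\Psi$-weight $2-ni$, which is $\le-2p$ for $i\ge p$. So $\e(t)$ centralizes $X$, and therefore lies in $P(\Psi)\cap U(-\Psi)=1$. This contradicts $Y\ne0$.

(2) Since $Y$ has negative weight, $\Ad(\theta_\phi(t))Y$ is not constant. By \eqref{eq:tp}, some $t^{pi}$ with $i\ge1$ has a non-zero coefficient. That coefficient has weight $2pi-1$, so $i=1$.

(3) Choose a counterexample $(\Psi,X,Y,\sigma)$ with $\|\Psi\|$ minimal; this is possible because $\Psi$ is a cocharacter. We have $Y^{[p]}\in\glie(\Psi;-2p)=0$. Both $\Psi$ and $\sigma$ stabilize $kY$, so some $\Phi\in\Lambda(Y)$ commutes with both. Let $Y'$ be the leading term of $Y$ for $\Phi$, so that $(\Phi,Y')$ is an optimal pair. Let $X'$ be the non-zero component of $X$ of least $\Phi$-weight, say $m$. Then $[X',Y']=0$. The weights of $(\Psi,\sigma,\Phi)$ are $(2,0,m)$ on $X'$ and $(-2,j,2)$ on $Y'$.

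Formula \eqref{eq:KN} for $(\Phi,Y')$ gives $(\Psi,\Phi)=-\|\Phi\|^2$, and hence
\begin{equation}\label{eq:pyth}
\|\Psi\|^2=\|\Phi\|^2+\|\Psi+\Phi\|^2.
\end{equation}
Lemma \ref{lem:KN}(3) for $(\Psi,X)$ gives $m\|\Psi\|^2\le2(\Phi,\Psi)<0$. By (1), applied to $(\Phi,Y')$, we have $m=-1$ or $m=-2$.

Suppose $m=-1$. The cocharacter $\Psi+\Phi$ centralizes $\Phi$ and $Y'$, so by uniqueness it centralizes the homomorphism attached to $(\Phi,Y')$. Thus $\glie(\Psi+\Phi;1)$ is an $\SL_2$-submodule for that homomorphism, and it contains $X'$. By (2) it has the $\Phi$-weight $2p-1$, hence also the $\Phi$-weight $1-2p$. On the latter weight space $\Psi$ has weight $2p$, which is impossible.

So $m=-2$. Then $\sigma-\frac j2\Phi$ has weight $0$ on $Y'$ and weight $j$ on $X'$, and $(\Phi,Y',X',\sigma-\frac j2\Phi)$ is another counterexample. Minimality and \eqref{eq:pyth} force $\Phi=-\Psi$. Now \eqref{eq:KN} gives both $(\sigma,\Psi)=0$ and $2(\sigma,\Phi)=j\|\Phi\|^2$, so $j=0$ after all.
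\end{proof}

\begin{lem}\label{lem:G2}
Let $G$ have type $G_2$, with short simple root $a$ and long simple root $b$, and let $p=3$. Label $\Psi\in X_*(T)$ by $(\pair a\Psi,\pair b\Psi)$. Each optimal pair with $X\ne0$ is conjugate to one of
\[
\text{\rm(i) }((0,1),\,e_{3a+2b}),\qquad\text{\rm(ii) }((1,0),\,e_{2a+b}),\qquad\text{\rm(iii) }((0,2),\,e_b+e_{2a+b}).
\]
In each case $\ad X$ is injective on $\glie(\Psi;<0)$. In case {\rm(ii)}, $[X,\glie(\Psi;1)]=0$. In case {\rm(iii)}, $[X,\glie(\Psi;2)]=\glie(\Psi;4)$.
\end{lem}

\begin{proof}
Take $\Psi$ dominant. As $\pair{3a+2b}\Psi\le5$, the label is $(0,1)$, $(1,0)$, $(1,1)$ or $(0,2)$. In the first three cases $\glie(\Psi;2)$ is a single root space. If $X$ is a root vector for $\alpha$, then \eqref{eq:KN} shows that $\Psi=\alpha^\vee$. This excludes $(1,1)$, where $\alpha=a+b$, and leaves (i) and (ii).

For the label $(0,2)$, the space $\glie(\Psi;2)$ has basis $e_{b+ia}$, $0\le i\le3$. Since $p=3$, the vectors $e_{a+b}$ and $e_{2a+b}$ span a $Z(\Psi)$-submodule. The group $\langle U_a,U_{-a}\rangle$ is transitive on the non-zero vectors of this submodule, and on those of the quotient. By Lemma \ref{lem:KN}(3) with $\gamma=-a^\vee$, no $Z(\Psi)$-conjugate of $X$ lies in $ke_b+ke_{a+b}$. So $X$ is not in the submodule, and we may suppose that $X=e_b+c_1e_{a+b}+c_2e_{2a+b}$, where necessarily $c_2\ne0$. The element $x_{-a}(c)$ fixes $e_b$ and $e_{a+b}$, and adds $\pm2c\,e_{a+b}$ to $e_{2a+b}$. Using it and $T$, we reach (iii).

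The weight $5$ does not occur, so by Lemma \ref{lem:neg} injectivity need only be checked on $\glie(\Psi;-2)$. In (i) and (ii) it follows from $h_\alpha\ne0$. In (iii), $\ad X$ sends $e_{-b}$, $e_{-a-b}$, $e_{-2a-b}$, $e_{-3a-b}$ to the independent vectors
\[
h_b,\qquad\pm e_{-a}\pm2e_a,\qquad h_{2a+b}=2h_a,\qquad\pm e_{-a}.
\]
In (ii), $\glie(\Psi;1)$ is spanned by $e_a$ and $e_{a+b}$, and both structure constants with $e_{2a+b}$ are $\pm3$. In (iii), $[X,e_{3a+b}]=\pm e_{3a+2b}$ spans $\glie(\Psi;4)$.
\end{proof}

\begin{prop}\label{prop:onto}
Let $G$ be quasisimple and simply connected, let $(\Psi,X)$ be an optimal pair, and let $n\ge3$. Then $[X,\glie(\Psi;n-2)]=\glie(\Psi;n)$, except in case {\rm(ii)} of Lemma \ref{lem:G2}.
\end{prop}

\begin{proof}
If $p$ is not special, Lemma \ref{lem:form} identifies the transpose of the map in question, up to sign, with $\ad X:\glie(\Psi;-n)\to\glie(\Psi;2-n)$. This is injective by Lemma \ref{lem:neg}(1). For $G_2$ and $p=3$, use Lemma \ref{lem:G2}.

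If $p=2$, only $n=3$ matters, and it suffices to check surjectivity on each composition factor of the $\SL_2$-module $\glie$. The only factor which can have the weight $3$ is $L(3)=L(1)\otimes L(1)^{[1]}$. There $X$ acts on the first tensor factor, and maps the weight $1$ line onto the weight $3$ line.
\end{proof}

\section{Optimal homomorphisms over ground fields}

A quasisimple normal subgroup of type $G_2$ is a direct factor of $G$ over $k$, so each $z\in\NN_1\cup\UU_1$ has a component in it or in its Lie algebra.

\begin{defin}
The element $z$ is \emph{exceptional} if $p=3$ and its component in some factor of type $G_2$ is conjugate to $e_{2a+b}+e_{3a+2b}$, respectively to $x_{2a+b}(1)x_{3a+2b}(1)$.
\end{defin}

These are the classes usually labelled $(\tilde A_1)_3$.

\begin{theorem}\label{thm:exist}
Let $z\in\NN_1\cup\UU_1$ be $K$-rational. There is an optimal homomorphism for $z$ defined over $K$ if and only if $z$ is not exceptional and $P(z)$ is defined over $K$.
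\end{theorem}

\begin{proof}
Suppose that $\phi$ is optimal for $z$ and defined over $K$. Then $P(z)=P(\Psi_\phi)$ is defined over $K$. If $z$ were exceptional, we could pass to a component over $k$, and so assume that $G$ has type $G_2$ and that $z$ is one of the two elements just displayed. Let $\Psi=(2a+b)^\vee$. The root homomorphism $\phi_0$ for $2a+b$ is optimal by Theorem \ref{thm:good}, so $\Psi\in\Lambda(z)$ by Lemma \ref{lem:KN}. Some $U(\Psi)$-conjugate of $\phi$ therefore has cocharacter $\Psi$. Its tangent vector is the leading term $e_{2a+b}$, so it equals $\phi_0$. Thus $z$ is $U(\Psi)$-conjugate to $z_0=e_{2a+b}$, respectively $z_0=x_{2a+b}(1)$. By \eqref{eq:conj} and Lemma \ref{lem:G2}, $A(z)-A(z_0)$ then has no component of weight $3$. This is false, as that component is $e_{3a+2b}$.

Conversely, assume the two conditions. Choose a maximal $K$-torus of $P(z)$. The unique $\Psi\in\Lambda(z)$ which it contains is Galois invariant, hence defined over $K$. Let $X$ be the leading term of $A(z)$. Lemma \ref{lem:leading} and Theorem \ref{thm:construct} give an optimal $K$-homomorphism $\phi$ with $\Psi_\phi=\Psi$ and $X_\phi=X$. Put $z_0=X$ if $z\in\NN_1$, and $z_0=\theta_\phi(1)$ if $z\in\UU_1$. It is enough to show that $z$ is conjugate to $z_0$ under $U(\Psi)(K)$.

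We have $A(z)-A(z_0)\in E(\Psi;\ge n)$ for $n=3$, and we argue by induction on $n$. The weight $n$ component $Z$ of this difference lies in $\glie(\Psi;n)(K)$; in the unipotent case it is $\gr_n(z_0^{-1}z)$. We claim that $Z\in[X,\glie(\Psi;n-2)]$. This can be checked over $k$, one quasisimple factor at a time. By Proposition \ref{prop:onto}, we need only consider $n=3$ and a factor as in Lemma \ref{lem:G2}(ii). In such a factor, $\langle U_b,U_{-b}\rangle$ centralizes $U_{2a+b}$ and is transitive on the non-zero vectors of weight $3$. Since $z$ is not exceptional, the component of $Z$ in this factor must be zero. The claim follows.

We may therefore choose $v\in U(\Psi;n-2)(K)$ with $[\gr_{n-2}v,X]=-Z$. By \eqref{eq:conj}, replacing $z$ by its conjugate under $v$ increases $n$. After finitely many steps, $z=z_0$.
\end{proof}

Taking $K=k$ and using Theorem \ref{thm:conj}, we obtain:

\begin{cor}\label{cor:exp}
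For non-exceptional $z\in\NN_1\cup\UU_1$, the one-parameter subgroup $\theta_\phi$ does not depend on the choice of $\phi$ optimal for $z$. The rule $X_\phi\mapsto\theta_\phi(1)$ is a $G$-equivariant bijection between the non-exceptional elements of $\NN_1$ and those of $\UU_1$.
\end{cor}

It remains to decide when $P(z)$ is defined over $K$. For strongly standard groups it always is \cite{M04}. For related phenomena at torsion primes, see \cite{LMT} on subalgebras of nilpotent elements, and \cite{Co} on non-reduced centralizers.

\begin{theorem}\label{thm:torsion}
\begin{enumerate}
\item If $K$ is perfect, or if $p$ is not a torsion prime for $G$, then $P(z)$ is defined over $K$ for each $K$-rational $z\in\NN_1\cup\UU_1$.
\item If $K$ is imperfect, $G$ is split, and $p$ is a torsion prime for $G$, there is a non-exceptional $K$-rational $X\in\NN_1$ such that $P(X)$ is not defined over $K$.
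\end{enumerate}
\end{theorem}

\begin{proof}
(1) The group $P(z)$ is stable under $\operatorname{Aut}(k/K)$. This settles the perfect case, and otherwise lets us assume that $K=\Ksep$. Let $p$ be a non-torsion prime.

We first show that $\ad X$ is injective on $\glie(\Psi;<0)$ for every optimal pair $(\Psi,X)$. The simply connected cover of the derived group is separable, so we may take $G$ quasisimple and simply connected. For strongly standard groups, the Lie algebra centralizer of $X$ lies in $\Lie P(X)$ by \cite[Proposition 21(2)]{M05}. This covers very good $p$, and also general linear groups. The remaining cases are $\SL(N)$, $\Sp(N)$ with $p=2$, and $G_2$ with $p=3$. The last is in Lemma \ref{lem:G2}. In the first two, a small cocharacter of $G$ is small for $\GL(N)$; for $\Sp(N)$ this holds because twice a weight of $N$ is a root. By Theorems \ref{thm:construct} and \ref{thm:good}, $(\Psi,X)$ is an optimal pair for $\GL(N)$, and injectivity follows.

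Now let $\Psi\in\Lambda(z)$, let $X$ be the leading term of $A(z)$, and choose a $K$-cocharacter $\Psi_0$ conjugate to $\Psi$. The condition $g^{-1}A(z)g\in E(\Psi_0;\ge2)$ defines a closed $K$-subscheme of $G/P(\Psi_0)$. By Proposition \ref{prop:kempf} it has a single $k$-point, which corresponds to $P(z)$. Its tangent space there is
\[
\{Y\in\glie/\Lie P(z)\mid[Y,A(z)]\in E(\Psi;\ge2)\}.
\]
The lowest component of a non-zero such $Y$ would have negative weight and commute with $X$. So the tangent space is zero, the subscheme is \'etale, and its point is $K$-rational.

(2) We may suppose that $G$, $T$ and the Chevalley system are defined over $\F_p$. Let $J$ be a set of simple roots whose components all have type $A_r$ with $r<p$. Put $X_J=\sum_{\alpha\in J}e_\alpha$, and let $\Psi_J$ be the sum of the positive coroots of the Levi subgroup $M_J$. The representations $L(r)$ give a homomorphism $\SL_2\to M_J$ with cocharacter $\Psi_J$ and with tangent vector $T$-conjugate to $X_J$. Its weights on $\Lie(M_J)$ are at most $2p-2$. By Theorem \ref{thm:good} and Lemma \ref{lem:levi}, $(\Psi_J,X_J)$ is an optimal pair for $G$.

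We will find such a $J$, and a non-zero, non-exceptional, $\F_p$-rational $Y\in\NN_1$ which has negative $\Psi_J$-weight and commutes with $X_J$.

Suppose first that $X_*(T)/\Z R^\vee$ has $p$-torsion. Then $\sum a_\alpha\alpha^\vee\in pX_*(T)$ for some integers $a_\alpha$, indexed by the simple roots and not all divisible by $p$. Let $J=\{\alpha\mid p\nmid a_\alpha\}$; it meets no factor of type $G_2$. Modulo $p$, the Cartan matrix of each component of $J$ has a null vector with no zero entry. By inspection, this happens only in type $A_{p-1}$. Put $Y=\sum_{\alpha\in J}a_\alpha e_{-\alpha}$. Then $[X_J,Y]=\sum a_\alpha h_\alpha=0$, and $Y^{[p]}\in\glie(\Psi_J;-2p)=0$.

Otherwise, the Dynkin diagram of $G$ contains one of the subdiagrams in the following table. We delete from it the node $\alpha_0$ (Bourbaki numbering) to obtain $J$.
\[
\begin{array}{c|cccccc}
&B_3&D_4&G_2&F_4&E_6&E_8\\\hline
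p&2&2&2&3&3&5\\
\alpha_0&\alpha_2&\alpha_2&\alpha_2&\alpha_2&\alpha_4&\alpha_5\\
J&2A_1&3A_1&A_1&A_1+A_2&A_1+2A_2&A_4+A_3\\
-\pair{\alpha_0}{\Psi_J}&1+2&1+1+1&3&1+4&1+2+2&6+3
\end{array}
\]
In each case $e_{\alpha_0}$ has the least possible weight $1-2p$. The $\SL_2$-module which it generates has the quotient $L(2p-1)=L(p-1)\otimes L(1)^{[1]}$. So $Y=\ad(X_J)^{p-1}e_{\alpha_0}$ is non-zero. It has weight $-1$, and it commutes with $X_J$ because $X_J^{[p]}=0$. The element $Y^{[p]}$ has weight $-p$ and also commutes with $X_J$. It vanishes by Lemma \ref{lem:neg}(1) if $p>2$. If $p=2$, it vanishes by Lemma \ref{lem:neg}(3), with $\sigma$ chosen orthogonal to $J$ but not to $\alpha_0$. Finally, $Y$ is not exceptional, since no factor of type $G_2$ is involved when $p=3$.

By (1) and Theorem \ref{thm:exist}, there is a homomorphism $\theta:\G_a\to G$ over $\F_p$ with tangent vector $Y$. Choose $\tau\in k$ with $\tau\notin K$ and $\tau^p\in K$; it is transcendental over $\F_p$. By \eqref{eq:tp}, $X=\Ad(\theta(\tau))X_J$ is $K$-rational. It is not exceptional, because $X_J$ has an optimal homomorphism.

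The group $P(X)$ corresponds to the point $\theta(\tau)P(\Psi_J)$ of $G/P(\Psi_J)$. The curve $t\mapsto\theta(t)P(\Psi_J)$ has non-zero derivative at $0$. So some $\F_p$-rational function, regular at the base point, restricts on this curve to $r\in\F_p(t)$ with $r'\ne0$. Then $\F_p(t^p,r)=\F_p(t)$, whence $r(\tau)\notin K$. Thus $P(X)$ is not defined over $K$.
\end{proof}

\section{Complete reducibility of optimal homomorphisms}

In this section $K=k$. Recall from \cite{Ser} that a subgroup of $G$ is \emph{$G$-completely reducible}, or $G$-cr, if each parabolic subgroup containing it has a Levi factor containing it. A nilpotent or unipotent element is \emph{distinguished} if every torus centralizing it is central.

Let $\phi$ be optimal for $X$, let $S$ be a maximal torus of $C_G(\phi(\SL_2))$, and put $M=C_G(S)$. By Corollary \ref{cor:cent}, $X$ is distinguished in $\Lie(M)$. Up to conjugacy, $M$ depends only on $X$.

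\begin{theorem}\label{thm:gcr}
The image of $\phi$ fails to be $G$-cr if and only if $p=2$ and $M$ has a quasisimple factor of type $B_2$.
\end{theorem}

\begin{proof}
A subgroup of the Levi subgroup $M$ is $G$-cr if and only if it is $M$-cr \cite[Proposition 3.2]{Ser}. Complete reducibility is unaffected by central isogenies, and may be tested on each factor of a product \cite[Lemma 2.12]{BMR}. So we may pass to the components of $\phi:\SL_2\to M$, which are optimal by Theorem \ref{thm:good}. We thus assume that $G$ is quasisimple and simply connected, and that no non-trivial torus centralizes $\phi$. The image is then $G$-cr if and only if it lies in no proper parabolic subgroup. Write $\Psi=\Psi_\phi$.

Suppose first that $p=2$ is special. By Corollary \ref{cor:cent}, $\theta_\phi(1)$ is a distinguished involution. Among the types $B_n$, $C_n$ and $F_4$, such an element exists in characteristic $2$ only for $B_2=C_2$ \cite[Lemmas 4.1, 4.2]{PST}. So $G=\Sp(N)$ with $\dim N=4$. As $\Psi$ is small, its weights on $N$ lie in $\{0,\pm1\}$. The weight $0$ does not occur, since otherwise $\phi$ would be trivial or a long root homomorphism, and would be centralized by a torus. Hence $N\simeq L(1)\otimes N_0$, where $N_0$ is a trivial module of dimension $2$. The form on $N$ is the product of the form on $L(1)$ with a bilinear form on $N_0$. The latter has an isotropic vector $n_0\ne0$, and $L(1)\otimes n_0$ is a totally isotropic submodule. So the image is not $G$-cr.

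In the remaining cases, suppose that the image lies in a parabolic subgroup $P$. Write $P=P(\gamma)$ with $\gamma$ commuting with $\Psi$. As in \cite{M05}, consider the homomorphism
\[
\phi_0(g)=\lim_{t\to0}\gamma(t)\phi(g)\gamma(t)^{-1}.
\]
It has cocharacter $\Psi$, so it is optimal by Theorem \ref{thm:good}. Its tangent vector $X_0$ is the component of $X$ in $\glie(\gamma;0)$. We show that $X$ is $Z(\Psi)$-conjugate to $X_0$. Theorem \ref{thm:construct} will then show that $\phi$ is conjugate to $\phi_0$. Since $\gamma$ centralizes $\phi_0$, this forces $\gamma=0$ and $P=G$.

Put $\glie(i,j)=\glie(\Psi;i)\cap\glie(\gamma;j)$, so that $X\in X_0+\sum_{j>0}\glie(2,j)$. Suppose that $p$ is not special, and let $j>0$. By Lemma \ref{lem:neg}(3), $\ad X_0$ is injective on $\glie(-2,-j)$. By Lemma \ref{lem:form}, it therefore maps $\glie(0,j)$ onto $\glie(2,j)$. Now $v\in Z(\Psi)\cap U(\gamma;j)$ changes $X$ by $[\gr_jv,X_0]$ modulo terms of $\gamma$-weight $>j$, and $\gr_jv$ may be any element of $\glie(0,j)$. So we can remove the components of $X$ in $\glie(2,1)$, $\glie(2,2)$, \dots\ in turn, and we arrive at $X_0$.

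Finally, let $G$ have type $G_2$ with $p=3$. We may assume $\gamma\ne0$. Then $Z(\gamma)$ has semisimple rank at most $1$, so $X_0$ is zero or a root vector. By \eqref{eq:KN}, $\Psi$ is zero or a coroot. Hence $\dim\glie(\Psi;2)\le1$, and $X=X_0$.
\end{proof}

\begin{rem}
The exception occurs for every $G$ with a factor of type $B_n$, $C_n$ ($n\ge2$) or $F_4$ when $p=2$. Indeed, the diagonal map $\SL_2\to\SL_2\times\SL_2\subset\Sp_4$ has weights at most $2$, so it is optimal. Its centralizer is the isometry group of the bilinear form $s_1t_1+s_2t_2$, which is unipotent. Now map $\Sp_4$ to a Levi subgroup of type $B_2$ and use Lemma \ref{lem:levi}. The special behaviour of $A_1$-subgroups of $\Sp_4$ containing a distinguished involution was observed by Korhonen \cite{Ko}.
\end{rem}

\begin{rem}
Let $\phi$ be optimal for $X$. The group $C_U(X)$ of Corollary \ref{cor:cent} is contracted to $1$ by $\Psi_\phi$, so it is connected. If the image of $\phi$ is $G$-cr, its centralizer is reductive \cite[Proposition 3.12]{BMR}, and so $C_U(X)$ is the unipotent radical of $C_G^o(X)$. Since a strongly standard group has no torsion prime equal to $p$ and no special factor, Theorems \ref{thm:conj}, \ref{thm:exist}, \ref{thm:torsion} and \ref{thm:gcr} contain Theorems 44, 47 and 52 of \cite{M05}.
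\end{rem}

\end{document}
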